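\documentclass[11pt,a4paper]{amsart}
\usepackage{amssymb,amsmath,amsthm}

\numberwithin{equation}{section}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{prop}[equation]{Proposition}
\newtheorem{mtheorem}{Theorem}
\renewcommand{\themtheorem}{\Alph{mtheorem}}
\theoremstyle{definition}
\newtheorem{definition}[equation]{Definition}
\theoremstyle{remark}
\newtheorem*{remark*}{Remark}

\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\Real}{\operatorname{Re}}
\newcommand{\Hess}{\operatorname{Hess}}
\newcommand{\Div}{\operatorname{div}}
\newcommand{\gtwo}{\textup{G}_2}
\newcommand{\spins}{\textup{Spin}(7)}
\newcommand{\suthree}{\textup{SU}(3)}

\begin{document}

\title[$L^2$ eigenforms and special holonomy]{$L^2$ eigenforms on complete non-compact manifolds with special holonomy}
\author{Claude}
\date{Autonomous unpublished manuscript}

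\begin{abstract}
We construct an asymptotically cylindrical manifold with holonomy $\suthree$ that carries an $L^2$ eigenform of the Hodge Laplacian whose eigenvalue is positive and is not an eigenvalue on functions. This behaviour was predicted in physics and is impossible on gravitational instantons.

We also prove that Ricci-flat manifolds with a torus-fibred conical end, a global torus symmetry and no parallel vector field have no non-zero $L^2$ eigenvalues in any degree. This applies to all cyclic ALC manifolds with holonomy $\gtwo$. In contrast, for every $k\geq 2$ we find ALF gravitational instantons of type $D_k$ with arbitrarily many eigenvalues.
\end{abstract}

\maketitle

\section{Introduction}

This paper is about the point spectrum of the Hodge Laplacian $\triangle=dd^\ast+d^\ast d$ on complete non-compact Ricci-flat manifolds. For such a manifold $(M,g)$ we write
\[
\E^p(\lambda)=\{\alpha\in L^2\Omega^p(M)\ |\ \triangle\alpha=\lambda\alpha\}.
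\]
Acharya--Cabrera--Corbo--Lotay \cite[Theorem 1.8]{ACCL} recently showed that on a gravitational instanton, that is, a complete non-compact hyperk\"ahler $4$-manifold with curvature in $L^2$, the non-zero eigenvalues are the same in every degree. They point out \cite[Remark 1.10]{ACCL} that physics predicts that in higher dimensions there could be eigenforms which are not accounted for by eigenfunctions. Riemannian products give trivial examples, so the problem concerns irreducible holonomy. Our main result confirms the prediction for Calabi--Yau $3$-folds.

\begin{mtheorem}\label{thm:CY}
There exist a complete asymptotically cylindrical $6$-manifold with holonomy equal to $\suthree$ and a number $\lambda>0$ such that
\[
\E^2(\lambda)\neq 0,\qquad \E^0(\lambda')=0\ \text{ for all }\lambda'\leq\lambda .
\]
\end{mtheorem}

\subsubsection*{Motivation and further results}

In String and M theory, $L^2$ eigenforms with positive eigenvalue describe massive normalisable modes. On the manifolds we consider these eigenvalues are embedded in the essential spectrum, and little is known about them. There are none on asymptotically conical manifolds or on multi-Taub--NUT spaces \cite[Proposition 1.17 and Corollary 1.15]{ACCL}. There are infinitely many on the Atiyah--Hitchin manifold and on its double cover, see \cite{GM} and \cite[Corollary 1.15]{ACCL}.

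Many of the known complete manifolds with exceptional holonomy are ALC (asymptotically locally conical): their end is a circle bundle over a cone, with fibres of bounded length. It is natural to look for massive modes there first. Our second theorem shows that there are none as long as the fibres are orbits of an isometric action. We allow tori of any rank as fibres and orbifold cones as bases, see Definition \ref{def:end}.

\begin{mtheorem}\label{thm:Vanishing}
Let $(M,g)$ be a complete Ricci-flat manifold with a torus-fibred conical end whose torus action extends to $M$. If $M$ has no non-zero parallel vector field, then $\E^p(\lambda)=0$ for all $p$ and all $\lambda\neq0$.
\end{mtheorem}

By Foscolo--Haskins--Nordstr\"om \cite[Theorem B(ii)]{FHN}, on every ALC $\gtwo$--manifold of cyclic type the circle action of the asymptotic model extends to the whole manifold. Hence Theorem \ref{thm:Vanishing} covers all cyclic ALC manifolds with holonomy $\gtwo$. It also covers Foscolo's circle-invariant ALC $\spins$--metrics on Seifert bundles over orbifolds \cite{Foscolo:Spin7}. In dimension $4$ it gives a new proof of the result of \cite{ACCL} for multi-Taub--NUT spaces.

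ALF gravitational instantons of dihedral type $D_k$ have no such circle action. The Atiyah--Hitchin manifold and its double cover have types $D_0$ and $D_1$, and \cite[Remark 1.16]{ACCL} asks whether what happens on them extends to other dihedral spaces. We show that eigenvalues occur for every $k$.

\begin{mtheorem}\label{thm:Dk}
For all $k\geq2$ and $N\geq1$ there is an ALF gravitational instanton of type $D_k$ with at least $N$ distinct numbers $\lambda>0$ such that $\E^p(\lambda)\neq0$ for $p=0,\dots,4$.
\end{mtheorem}

We do not know whether a single $D_k$ space with $k\geq2$ can have infinitely many eigenvalues. We also do not prove the analogues of Theorem \ref{thm:CY} for full holonomy $\textup{SU}(4)$, $\gtwo$ or $\spins$.

The proofs have three ingredients, which we now describe.

\subsubsection*{Symmetries and thresholds}

A group of isometries splits $L^2\Omega^p(M)$ into sectors, and in each sector the essential spectrum begins at some threshold. If this threshold is positive, eigenvalues below it can be found variationally. This is a standard source of embedded eigenvalues, see for example \cite{ELV,CD}, and we use it with a group of order two in Theorems \ref{thm:CY} and \ref{thm:Dk}.

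Theorem \ref{thm:Vanishing} says that this mechanism fails for the torus of a fibred end. The Bochner formula shows that the orbits are largest at infinity. Cartan's formula then forces every eigenvalue, in every degree, to lie strictly above the threshold of its sector. Hitchin \cite{Hitchin} used Cartan's formula in a similar way for harmonic forms. Eigenvalues above the threshold are excluded by a version of Kato's monotonicity argument \cite{Kato}; for the scalar Laplacian on manifolds see \cite{Donnelly,Kumura,IS}.

\subsubsection*{Perturbation in unweighted spaces}

Our examples are obtained by gluing. We normalise the approximate solutions to have bounded geometry and correct them in ordinary Sobolev spaces. The linear estimate comes from the fact that an exact $2$-form is controlled in $L^2$ by its trace or by its self-dual part. Combining such an $L^2$ estimate with local regularity is in the spirit of Joyce \cite{Joyce}. In dimension $4$ we use Donaldson's definite triples \cite{Donaldson}, as in \cite{Foscolo:K3}.

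\subsubsection*{The examples}

The manifold of Theorem \ref{thm:CY} comes from a non-compact Kummer construction, compare \cite{BM}. We resolve a flat orbifold $(\R\times T^5)/\Z_2^2$ with a lattice chosen so that one singular $2$-torus winds twice around a circle direction of $T^5$. This torus carries oscillations of half the lowest frequency available on the cross-section. Multiplied by the harmonic $2$-form of the Eguchi--Hanson space, they give trapped $2$-forms. Functions cannot concentrate on a set of codimension $4$, so they do not detect this frequency.

For Theorem \ref{thm:Dk} we use Sen's description \cite{Sen} of a $D_k$ space as an Atiyah--Hitchin core surrounded by Taub--NUT centres, which was made rigorous by Schroers--Singer \cite{SS}. We take the double cover of the Atiyah--Hitchin manifold as the core. Its deck transformation survives the gluing and protects its bound states.

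\subsubsection*{Plan of the paper}
Section \ref{sec:Torus} collects the spectral theory we need and proves Theorem \ref{thm:Vanishing}. Section \ref{sec:Perturbation} contains the perturbation results. Theorems \ref{thm:CY} and \ref{thm:Dk} are proved in Section \ref{sec:Examples}.

\section{Eigenforms and torus actions}\label{sec:Torus}

After some preliminaries, we describe the ends we work with in Section \ref{sec:Ends}. Sections \ref{sec:Below} and \ref{sec:Above} contain the two halves of the proof of Theorem \ref{thm:Vanishing}. All manifolds are connected.

\subsection{Preliminaries}

We use the following standard facts about a complete manifold, see \cite{Strichartz}. The operator $\triangle$ is essentially self-adjoint on compactly supported forms. Its quadratic form is
\[
\mathcal Q(\alpha)=\|d\alpha\|^2+\|d^\ast\alpha\|^2,
\]
with domain the forms $\alpha$ such that $\alpha,d\alpha,d^\ast\alpha\in L^2$. The identity $\langle d\gamma,\alpha\rangle=\langle\gamma,d^\ast\alpha\rangle$ holds whenever all four forms are in $L^2$.

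In particular $\mathcal Q(\alpha)=\lambda\|\alpha\|^2$ for $\alpha\in\E^p(\lambda)$. So there are no negative eigenvalues, and $\E^0(0)=0$ if the volume is infinite. If the curvature is bounded, the Weitzenb\"ock formula also gives $\nabla\alpha\in L^2$.

Given an isometric involution $\sigma$, we call a form $\alpha$ \emph{odd} if $\sigma^\ast\alpha=-\alpha$.

\begin{lemma}\label{lem:Discrete}
Let $\mu>0$. Suppose that for every $\epsilon>0$ there is a compact set $K$ such that $\mathcal Q(\alpha)\geq(\mu-\epsilon)\|\alpha\|^2$ for all odd $p$-forms with compact support in $M\setminus K$. Then the spectrum of $\triangle$ on odd $p$-forms in $[0,\mu)$ consists of isolated eigenvalues of finite multiplicity.
\end{lemma}
\begin{proof}
This is the usual decomposition principle. A point $\lambda$ of the essential spectrum has a Weyl sequence of compactly supported odd forms converging weakly to zero. By elliptic estimates and Rellich's theorem the sequence converges to zero in $H^1_{loc}$. We may therefore multiply it by an invariant cut-off function that vanishes near $K$, and we obtain $\lambda\geq\mu-\epsilon$.
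\end{proof}

\subsection{Torus-fibred conical ends}\label{sec:Ends}

Let $T$ be a torus with an inner product on its Lie algebra $\mathfrak t$. Suppose that $T$ acts with finite stabilisers on a closed manifold $N$. Let $\theta\in\Omega^1(N;\mathfrak t)$ be a connection and $g_\Sigma$ a metric on the orbifold $\Sigma=N/T$. On $(1,\infty)\times N$ consider the metric
\[
g_\infty=dr^2+r^2g_\Sigma+\langle\theta,\theta\rangle ,
\]
and denote by $\xi^\infty_a$ the Killing field generated by $a\in\mathfrak t$.

\begin{definition}\label{def:end}
A complete manifold $(M,g)$ has a \emph{torus-fibred conical end} if the complement of a compact set is identified with $(R,\infty)\times N$ so that, for some $\delta>0$,
\[
|\nabla^j(g-g_\infty)|_{g_\infty}=O(r^{-\delta-j}),\qquad j=0,1,2.
\]
We say that \emph{the torus action extends} if $T$ acts isometrically on $M$, with generators $\xi_a$ satisfying $|\xi_a-\xi_a^\infty|\to0$ at infinity.
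\end{definition}

When $T=S^1$ these are the cyclic ALC ends, with orbifold base allowed as in \cite{Foscolo:Spin7}. For the rest of the section we assume that $M$ has such an end and that the action extends. Set $n=\dim M-\dim T$. On the end, let $g_H$ be the component of $g$ orthogonal to the orbits.

\begin{lemma}\label{lem:Radius}
The function $r$ can be replaced by a $T$--invariant function, asymptotic to it, such that
\[
|\nabla r|\to1,\qquad \Hess(\tfrac12r^2)=g_H+o(1).
\]
Moreover $|\mathrm{Rm}|=O(r^{-2})$ and $|\nabla\xi_a|=O(r^{-1})$.
\end{lemma}
\begin{proof}
The curvature estimate holds for $g_\infty$ by O'Neill's formulas, and hence for $g$. A Killing field satisfies $|\nabla^2\xi|\leq C|\mathrm{Rm}||\xi|$. Since $\xi_a$ is bounded, Taylor's formula along geodesics of length $r/4$ gives $|\nabla\xi_a|=O(r^{-1})$.

Let $f=\frac12r^2$. Its Hessian for $g_\infty$ is $\frac12\mathcal L_{r\partial_r}g_\infty=dr^2+r^2g_\Sigma$, so its Hessian for $g$ is $g_H+o(1)$. Let $\bar f$ be the average of $f$ over $T$. The orbits have bounded diameter and $g_H$ is invariant, so $\Hess\bar f=g_H+o(1)$. We have $\xi_af=O(r)$ and
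\[
|d(\xi_af)|\leq|\Hess f||\xi_a|+|\nabla\xi_a||df|=O(1).
\]
Hence $\bar f-f=O(r)$ and $d\bar f-df=O(1)$. The function $(2\bar f)^{1/2}$ is as required.
\end{proof}

From now on $r$ denotes the invariant function. We say that a complex-valued form $u$ has \emph{weight} $\chi\in\mathfrak t^\ast$ if $\mathcal L_{\xi_a}u=i\chi(a)u$ for all $a\in\mathfrak t$. Since $T$ acts on $\E^p(\lambda)\otimes\C$, this space is either zero or contains a non-zero form of some weight $\chi$. The number $|\chi|^2$ is the threshold of the corresponding sector.

\subsection{Eigenvalues lie above the threshold}\label{sec:Below}

\begin{prop}\label{prop:Below}
Assume that $M$ is Ricci-flat and has no non-zero parallel vector field. If $u\neq0$ is an $L^2$ eigenform of weight $\chi$ and eigenvalue $\lambda>0$, then $\lambda>|\chi|^2$.
\end{prop}
\begin{proof}
We may assume that $\kappa=|\chi|>0$. Let $a\in\mathfrak t$ be dual to $\chi$ and set $\xi=\xi_a$. Then $\mathcal L_\xi u=i\kappa^2u$ and $|\xi|\to\kappa$ at infinity. The Bochner formula reads $-\frac12\triangle|\xi|^2=|\nabla\xi|^2$. Since $\xi$ is not parallel, the strong maximum principle gives $|\xi|<\kappa$ everywhere.

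By Cartan's formula $d(\xi\lrcorner u)=i\kappa^2u-\xi\lrcorner du$ lies in $L^2$, and
\[
i\kappa^2\|u\|^2=\langle du,\xi^\flat\wedge u\rangle+\langle\xi\lrcorner u,d^\ast u\rangle .
\]
Since $|\xi^\flat\wedge u|^2+|\xi\lrcorner u|^2=|\xi|^2|u|^2$, the Cauchy--Schwarz inequality yields
\[
\kappa^2\|u\|^2\leq\mathcal Q(u)^{1/2}\,\big\||\xi|u\big\|<\sqrt\lambda\,\kappa\|u\|^2.\qedhere
\]
\end{proof}

\subsection{There are no eigenvalues above the threshold}\label{sec:Above}

\begin{prop}\label{prop:Above}
An $L^2$ eigenform $u$ of weight $\chi$ and eigenvalue $\lambda>|\chi|^2$ vanishes identically.
\end{prop}
\begin{proof}
Write $L=-\nabla^\ast\nabla$, $X=r\nabla r$ and $\nu=|\nabla r|^2$. For a form $v$, let $v_r=\nabla_{\nabla r}v$, and let $\nabla^Hv$ be the part of $\nabla v$ orthogonal to the orbits. Since $\nabla r$ is orthogonal to the orbits, Lemma \ref{lem:Radius} gives
\[
\nabla X=g_H+o(1),\quad \Div X=n+o(1),\quad X\nu=o(1),\quad Lr=O(r^{-1}).
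\]
The operators $\mathcal L_{\xi_a}$ and $\nabla_{\xi_a}$ differ by the algebraic action of $\nabla\xi_a$. So every form $v$ of weight $\chi$ satisfies
\begin{equation}\label{eq:Vertical}
|\nabla v|^2=|\nabla^Hv|^2+\big(|\chi|^2+o(1)\big)|v|^2 .
\end{equation}

\emph{Step 1: a family of monotone quantities.} For $m\in\{0\}\cup[1,\infty)$ set
\[
\phi=mr^{3/5},\qquad s=\tfrac35mr^{-2/5},\qquad v=e^\phi u,\qquad q=\lambda+s^2\nu-w,
\]
where $w=0$ if $m=0$ and $w=r^{-3/4}$ if $m\geq1$. All error terms in this step are uniform in $m$. The form $v$ has weight $\chi$, and by the Weitzenb\"ock formula
\begin{equation}\label{eq:v}
Lv+qv=2sv_r-wv+O(sr^{-1}+r^{-2})|v| .
\end{equation}
Identifying vector fields and $1$-forms, define
\[
J=2\Real\langle\nabla_Xv,\nabla v\rangle-\big(|\nabla v|^2-q|v|^2\big)X+(n-1)\Real\langle v,\nabla v\rangle .
\]
When we compute its divergence, commuting two derivatives of $v$ produces a curvature term of size $O(r^{-1})|v||\nabla v|$. The result is
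\begin{align*}
\Div J={}&2|\nabla^Hv|^2-|\nabla v|^2+(q+Xq)|v|^2\\
&+\Real\langle2rv_r+(n-1)v,\,Lv+qv\rangle+o(1)\big(|\nabla v|^2+(1+s^2)|v|^2\big).
\end{align*}
Here $q+Xq=\lambda+\frac15s^2+o(1)(1+s^2)$. By \eqref{eq:v}, and up to errors of the type already displayed, the inner product is at least
\[
4rs|v_r|^2-Cs|v||v_r|-2rw|v||v_r| .
\]
This expression vanishes if $m=0$. If $m\geq1$ it is at least
\[
-\left(\frac{C^2s}{8r}+\frac{rw^2}{2s}\right)|v|^2,
\]
which is again such an error because $rw^2/s=O(r^{-1/10})$. Using \eqref{eq:Vertical} we obtain
\[
\Div J\geq\big(1-o(1)\big)\Big(|\nabla^Hv|^2+\big(\lambda-|\chi|^2+\tfrac15s^2\big)|v|^2\Big).
\]
Let $d\mu$ be the area measure of $\{r=t\}$ divided by $|\nabla r|$. We conclude that there is $R_0$, independent of $m$, such that the flux
\[
F_m(t)=\int_{r=t}\langle J,\nabla r\rangle\,d\mu
\]
is non-decreasing for $t\geq R_0$.

\emph{Step 2: positivity of $F_0$.} Substituting $\nabla v=e^\phi(\nabla u+s\,dr\otimes u)$ gives
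\begin{multline}\label{eq:Flux}
e^{-2\phi(t)}F_m(t)=F_0(t)\\
+\int_{r=t}\Big(2ts\nu\Real\langle u,u_r\rangle+\big(2ts^2\nu^2+(n-1)s\nu-t\nu w\big)|u|^2\Big)d\mu .
\end{multline}
Suppose that $u$ is not identically zero on $\{r=t_0\}$ for some $t_0\geq R_0$. At $t=t_0$ the right-hand side of \eqref{eq:Flux} is a quadratic polynomial in $m\geq1$ with positive leading coefficient. Fix $m\geq1$ with $F_m(t_0)>0$. Then $F_m(t)>0$ for all $t\geq t_0$.

Let $H(t)=\int_{r=t}\nu^2|u|^2d\mu$, the flux of $\nu|u|^2\nabla r$. Then
\[
H'(t)=\int_{r=t}\big(2\nu\Real\langle u,u_r\rangle+O(t^{-1})|u|^2\big)d\mu ,
\]
so \eqref{eq:Flux} implies
\[
0<F_0(t)+tsH'(t)+\int_{r=t}\big(Cts^2+Cs-t\nu w\big)|u|^2d\mu .
\]
As $ts^2=O(t^{1/5})$ and $tw=t^{1/4}$, the last integral is non-positive for large $t$. The function $H\geq0$ is integrable because $u\in L^2$, so there are arbitrarily large $t_1$ with $H'(t_1)\leq0$. For such $t_1$ we have $F_0(t_1)>0$.

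\emph{Step 3: conclusion.} For all $t\geq t_1$,
\[
0<F_0(t_1)\leq F_0(t)\leq Ct\int_{r=t}\big(|u|^2+|\nabla u|^2\big)d\mu .
\]
Dividing by $t$ and integrating contradicts $u,\nabla u\in L^2$. Hence $u=0$ on $\{r\geq R_0\}$. By Aronszajn's unique continuation theorem \cite{Aronszajn}, $u=0$ on $M$.
\end{proof}

Theorem \ref{thm:Vanishing} follows from Propositions \ref{prop:Below} and \ref{prop:Above}.

\begin{remark*}
Parallel vector fields have to be excluded. If $\eta$ is the $L^2$ harmonic $2$-form on the Eguchi--Hanson space, then $\cos(x)\,\eta$ is an $L^2$ eigenform with eigenvalue $1$ on the product with $\R/2\pi\Z$.
\end{remark*}

\section{Perturbation in unweighted Sobolev spaces}\label{sec:Perturbation}

In this section $(M,g)$ is complete, non-compact and of dimension $4$ or $6$. We assume that it has \emph{bounded geometry}: the injectivity radius has a positive lower bound, and the curvature and each of its derivatives are bounded. All constants depend only on these bounds and, in Proposition \ref{prop:HK}, on the bounds for the triple.

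We work in the Sobolev space $H^{10}$. It is a Banach algebra, and it embeds in the space of $C^2$ tensors that tend to zero at infinity together with their first two derivatives. Summing local elliptic estimates gives
\begin{equation}\label{eq:Elliptic}
\|\beta\|_{H^{10}}\leq C\big(\|d\beta\|_{H^9}+\|d^\ast\beta\|_{H^9}+\|\beta\|_{L^2}\big).
\end{equation}

\subsection{The Calabi--Yau equation}

\begin{prop}\label{prop:CY}
Let $(M,\omega)$ be a K\"ahler $3$-fold as above and $e$ a smooth function. If $\|e\|_{H^{10}}$ is small enough, there is a smooth exact real $(1,1)$-form $\beta$ with
\[
(\omega+\beta)^3=(1+e)\,\omega^3,\qquad\|\beta\|_{H^{10}}\leq C\|e\|_{H^{10}} .
\]
It is invariant under every holomorphic isometry that preserves $e$.
\end{prop}
\begin{proof}
Let $Z$ be the $L^2$ closure of $\{i\partial\bar\partial\varphi\,|\,\varphi\in C^\infty_c\}$. A real $(1,1)$-form with trace $\Lambda\beta$ satisfies
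\begin{equation}\label{eq:HR}
\beta\wedge\beta\wedge\omega=\big((\Lambda\beta)^2-|\beta|^2\big)\,\mathrm{vol}.
\end{equation}
By Stokes' theorem $\Lambda\colon Z\to L^2$ is an isometry. Its image contains $\triangle C_c^\infty$, which is dense because $\E^0(0)=0$. So it has an inverse $P$.

By the K\"ahler identities, $\beta=Pf$ satisfies $d\beta=0$ and $d^\ast\beta=\pm d^cf$. Hence $P$ is bounded on $H^{10}$ by \eqref{eq:Elliptic}.

Write $(\omega+\beta)^3=(1+\Lambda\beta+\mathcal N(\beta))\,\omega^3$, where $\mathcal N$ is the sum of a quadratic and a cubic term. The equation becomes $f=e-\mathcal N(Pf)$. For small $e$ the right-hand side is a contraction of the ball of radius $2\|e\|_{H^{10}}$, and uniqueness of the fixed point gives the invariance.

The form $\beta=Pf$ is a $C^2$ solution of $d\beta=0$, $d^\ast\beta=\pm d^c(e-\mathcal N(\beta))$. This quasi-linear system has injective symbol when $|\beta|$ is small, so $\beta$ is smooth. Finally $\beta$ is exact, since it is an $L^2$ limit of exact forms.
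\end{proof}

\subsection{Definite triples}

A triple $\omega=(\omega_1,\omega_2,\omega_3)$ of $2$-forms on an oriented $4$-manifold is \emph{definite} if it spans a positive subspace for the wedge product at each point. It then determines a metric $g$, with $\Lambda^+$ spanned by the $\omega_i$ and with $\mathrm{vol}=\frac16\sum\omega_i^2$. Define a symmetric matrix $Q$ by $\omega_i\wedge\omega_j=2Q_{ij}\,\mathrm{vol}$. A closed definite triple with $Q=\mathrm{id}$ is a hyperk\"ahler structure \cite{Donaldson}.

\begin{prop}\label{prop:HK}
Let $\omega$ be a closed definite triple whose metric $g$ is as above, and whose covariant derivatives are bounded. Assume that there is no non-zero closed self-dual $2$-form in $L^2$. If $\|Q-\mathrm{id}\|_{H^{10}}$ is small enough, there is a hyperk\"ahler metric $\tilde g$ with
\[
\|\tilde g-g\|_{H^{10}}\leq C\|Q-\mathrm{id}\|_{H^{10}} .
\]
It is invariant under every diffeomorphism that preserves $\omega$.
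\end{prop}
\begin{proof}
Let $Z$ be the $L^2$ closure of $d\Omega^1_c$. On $Z$ we have $\|\beta^+\|=\|\beta^-\|$, so $\beta\mapsto\beta^+$ is injective with closed range. The orthogonal complement of the range consists of closed self-dual forms, so the map has a bounded inverse $P$. Since $\beta=Pf$ satisfies $d\beta=0$ and $d^\ast\beta=2d^\ast f$, the operator $P$ is bounded on $H^{10}$.

For a function $S$ with values in symmetric matrices, set $\beta_i=P\big(\sum_j(SQ^{-1})_{ij}\omega_j\big)$. Then $\beta_i\wedge\omega_j=2S_{ij}\mathrm{vol}$. The condition $(\omega_i+\beta_i)\wedge(\omega_j+\beta_j)=2\delta_{ij}\mathrm{vol}$ becomes
\[
S_{ij}=\tfrac12(\delta_{ij}-Q_{ij})-\tfrac14\,\beta_i\wedge\beta_j/\mathrm{vol}.
\]
Existence, invariance and smoothness of a small solution follow as in Proposition \ref{prop:CY}. The estimate for $\tilde g$ holds because the metric is a smooth pointwise function of the triple.
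\end{proof}

\section{Examples}\label{sec:Examples}

We now prove the two existence theorems. In both cases we glue equivariantly with respect to an involution and apply Lemma \ref{lem:Discrete}.

\subsection{A Calabi--Yau $3$-fold with a trapped $2$-form}

\subsubsection{The orbifold}

Let $z_j=x_j+iy_j$ be coordinates on $\C^3$. Let $\Gamma$ be the rank $5$ lattice generated by
\[
(1,0,0),\quad(i,0,0),\quad(0,i,0),\quad(0,0,i),\quad(\tfrac12,1,0).
\]
Then $W=\C^3/\Gamma=\R\times T^5$, with $x_3$ the coordinate on $\R$.

A vector of the dual lattice has integer components in the directions $x_1,y_1,y_2,y_3$. If these all vanish, its $x_2$--component is an integer too. So every non-zero dual vector has length at least $1$, and
\begin{equation}\label{eq:Gap}
\text{the non-zero eigenvalues of $T^5$ are at least }4\pi^2 .
\end{equation}

The maps
\[
\gamma_1(z)=(-z_1,z_2,-z_3),\qquad\gamma_2(z)=(z_1,-z_2,-z_3+\tfrac i2),\qquad\sigma(z)=z+(0,1,0)
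\]
induce commuting involutions of $W$. They preserve the flat K\"ahler form $\omega_0$ and the form $dz_1\wedge dz_2\wedge dz_3$. Set $O=W/\langle\gamma_1,\gamma_2\rangle$.

The element $\gamma_1\gamma_2$ acts freely. The fixed set of $\gamma_1$ is the image of the complex lines
\[
z_1\in\tfrac12\Z[i],\qquad z_3\in\tfrac i2\Z,
\]
and each of its components is a copy of $\C/\langle2,i\rangle$. The fixed set of $\gamma_2$ is the image of the lines
\[
z_2\in\langle1,\tfrac i2\rangle,\qquad z_3\in\tfrac i4+\tfrac i2\Z,
\]
and each of its components is a copy of $\C/\Z[i]$. Distinct lines are at distance at least $\frac14$, and $\gamma_1\gamma_2$ preserves no component.

Thus the singular set of $O$ is a finite disjoint union of flat $2$-tori $E$, each with a neighbourhood
\[
E\times\{w\in\C^2\ |\ |w|<\tfrac18\}/\{\pm1\}.
\]
On each of these $\sigma$ acts by a translation of $E$, because $(0,1,0)\equiv(-\frac12,0,0)$ modulo $\Gamma$. The orbifold $O$ has a single end, the smooth flat cylinder $\{x_3\geq1\}\times T^5/\langle\gamma_1\gamma_2\rangle$.

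\subsubsection{The metric}

Let $M\to O$ be the crepant resolution obtained by blowing up the singular tori. Away from its exceptional curve, the Eguchi--Hanson metric has K\"ahler form $\frac i2\partial\bar\partial(|w|^2+h(w))$ with $|\nabla^jh|=O(|w|^{-2-j})$, and its volume form is the Euclidean one.

Fix a cut-off function $\psi(|w|)$ equal to $1$ for $|w|\leq\frac1{20}$ and to $0$ for $|w|\geq\frac1{10}$. For small $t>0$ define a K\"ahler form $\omega_t$ on $M$ by replacing the potential $|w|^2$ near each torus with
\[
|w|^2+t^2\psi\,h(w/t).
\]
Let $g_t$ be its metric. The form $\omega_0^3$ extends to $M$ as a constant multiple of $\Omega\wedge\bar\Omega$, where $\Omega$ is the holomorphic volume form. Write $\omega_0^3=(1+e_t)\,\omega_t^3$. Then $e_t$ is supported in $\{\frac1{20}\leq|w|\leq\frac1{10}\}$, and it is $O(t^4)$ together with all its derivatives.

The metrics $t^{-2}g_t$ have bounded geometry uniformly in $t$. For them the support of $e_t$ has volume $O(t^{-6})$, so $\|e_t\|_{H^{10}}=O(t)$. Proposition \ref{prop:CY} yields a $\sigma$--invariant Ricci-flat K\"ahler metric $\tilde g_t$ with K\"ahler form $\omega_t+\beta_t$, where
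\begin{equation}\label{eq:Beta}
\|t^{-2}\beta_t\|_{H^{10}(t^{-2}g_t)}\leq Ct,\qquad\text{and so}\qquad|\beta_t|_{g_t}\leq Ct .
\end{equation}

\begin{lemma}\label{lem:Decay}
There are $C>0$ and $\delta\in(0,1]$, independent of $t$, such that $|\beta_t|\leq Cte^{-\delta x_3}$ for $x_3\geq2$. The metric $\tilde g_t$ is asymptotically cylindrical.
\end{lemma}
\begin{proof}
Write $\beta=\beta_t$ and $I(a)=\int_{x_3\geq a}|\beta|^2$. On each slab $\{a-1\leq x_3\leq a\}$ with $a\geq2$, the exact form $\beta$ has a primitive whose $L^2$ norm is at most $C$ times that of $\beta$. Cutting off such primitives on two slabs, we extend $\beta|_{\{a\leq x_3\leq b\}}$ to a closed form $\beta'$ on the cylinder with support in $\{a-1\leq x_3\leq b+1\}$.

The form $\beta'$ vanishes on a cross-section, so it is exact. As it is also closed and compactly supported, $\int\beta'\wedge\beta'\wedge\omega_0=0$. On the end we have $\Lambda\beta=-\mathcal N(\beta)=O(t)|\beta|$. Using \eqref{eq:HR} and letting $b\to\infty$, we find
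\[
I(a)\leq C\big(I(a-1)-I(a)\big).
\]
Hence $I(a)\leq Ce^{-4\delta a}I(1)$ for some $\delta\in(0,1]$ independent of $t$.

Now work on a unit ball of $t^{-2}g_t$ in the end. By \eqref{eq:Beta}, the $L^2$ norm of $t^{-2}\beta$ there is at most $Cte^{-2\delta x_3}$ and its $H^{10}$ norm is at most $Ct$. By interpolation its $H^5$ norm, and hence its supremum, is at most $Cte^{-\delta x_3}$. For fixed $t$, local elliptic estimates give exponential decay of all derivatives.
\end{proof}

\begin{lemma}\label{lem:Holonomy}
The holonomy of $\tilde g_t$ is $\suthree$.
\end{lemma}
\begin{proof}
The form $\Omega$ is parallel, so the holonomy is contained in $\suthree$. By van Kampen's theorem $\pi_1(M)$ is the fundamental group of the topological space $O$. By \cite{Armstrong} this is the quotient of the group generated by $\Gamma,\gamma_1,\gamma_2$ by the subgroup generated by the elements with a fixed point in $\C^3$. This subgroup contains $\gamma_1$, $\gamma_2$, $\Gamma\cap\{z_1=0\}$ and $\Gamma\cap\{z_2=0\}$, so $\pi_1(M)$ has order at most $2$.

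The universal cover of $M$ therefore has linear volume growth. If its holonomy were a proper subgroup of $\suthree$, it would split off a flat factor $\C$ by the theorems of de Rham and Berger. This would force at least quadratic volume growth.
\end{proof}

\subsubsection{An eigenvalue on $2$-forms}

\begin{prop}\label{prop:Form}
For small $t$, the metric $\tilde g_t$ has $\E^2(\lambda)\neq0$ for some $\lambda\in(0,2\pi^2]$.
\end{prop}
\begin{proof}
An odd form supported in the end lifts to a form on $\R\times T^5$ with no constant Fourier mode along $T^5$. By \eqref{eq:Gap} it satisfies $\mathcal Q(\alpha)=\|\nabla\alpha\|^2\geq4\pi^2\|\alpha\|^2$ for the flat metric. Since $\tilde g_t$ tends to the flat metric in $C^1$ at infinity, Lemma \ref{lem:Discrete} applies with $\mu=4\pi^2$.

The Eguchi--Hanson space carries a non-zero closed anti-self-dual $2$-form in $L^2$. Outside a compact set it has a primitive of size $O(|w|^{-3})$. Cutting off this primitive far away, we obtain a closed compactly supported $2$-form $\eta\neq0$ with
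\[
\|\eta\|^2\leq\tfrac54\Big|\int\eta\wedge\eta\,\Big| .
\]
This inequality is scale invariant. For small $t$ we may thus regard $\eta$ as a form on the slice $\{|w|\leq\frac1{20}\}$, where $g_t$ is a scaled Eguchi--Hanson metric.

Let $E=\C/\langle2,i\rangle$ be the singular torus $\{z_1=z_3=0\}$, with area form $dA$. Set $f=\cos(\pi x_2)$ and $\alpha=f\eta$. Then $\alpha$ is odd, and for the metric $g_t$ we have $\|d\alpha\|=\pi\|f\|\|\eta\|$.

Since $f\,dA$ is exact on $E$, the form $f\eta\wedge dA$ is the differential of a compactly supported form on $M$. So for every closed $L^2$ form $\zeta$,
\[
\|f\|^2\Big|\int\eta\wedge\eta\,\Big|=\Big|\int_M(\alpha-\zeta)\wedge f\eta\wedge dA\,\Big|\leq\|\alpha-\zeta\|\,\|f\|\,\|\eta\| .
\]
Hence $\|d\alpha\|\leq\frac54\pi\|\alpha-\zeta\|$. This inequality involves no derivatives of the metric. By \eqref{eq:Beta}, for small $t$ and for the metric $\tilde g_t$ we therefore have
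\[
\|d\alpha\|^2\leq2\pi^2\|\alpha-\zeta\|^2\qquad\text{for all closed }\zeta\in L^2 .
\]

Let $\alpha_0$ be the component of $\alpha$ that is $\tilde g_t$--orthogonal to the closed $L^2$ forms. It is odd and non-zero, with $d\alpha_0=d\alpha$ and $d^\ast\alpha_0=0$. Thus $\mathcal Q(\alpha_0)\leq2\pi^2\|\alpha_0\|^2$, and $\alpha_0$ is orthogonal to $\E^2(0)$. The spectral measure of $\alpha_0$ must then give positive mass to $(0,2\pi^2]$. In this interval the odd spectrum consists of eigenvalues.
\end{proof}

\subsubsection{No small eigenvalues on functions}

We need an estimate on the flat cylinder.

\begin{lemma}\label{lem:Cylinder}
Let $\delta\in(0,1]$ and $\lambda\in[0,2\pi^2]$. Suppose that a function $u\in H^1(W)$ satisfies $(\triangle-\lambda)u=f_0+d^\ast f_1$ with $e^{\delta x_3}f_j\in L^2$. Then
\[
\|e^{\delta x_3}u\|\leq C_\delta\big(\|e^{\delta x_3}f_0\|+\|e^{\delta x_3}f_1\|\big).
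\]
\end{lemma}
\begin{proof}
On a Fourier mode of $T^5$ with eigenvalue $\mu$, the operator $e^{\delta x_3}(\triangle-\lambda)e^{-\delta x_3}$ has symbol $(\tau+i\delta)^2+\mu-\lambda$, where $\tau\in\R$ is dual to $x_3$. If $\mu=0$, its roots in $\tau$ are $\pm\sqrt\lambda-i\delta$. If $\mu\neq0$, then $\mu\geq4\pi^2$ and its real part is at least $\tau^2+\mu/4$. In both cases its modulus is at least $c_\delta(1+\tau^2+\mu)$.

So the equation has a solution $u'$ that satisfies the estimate. Each Fourier mode of $u-u'$ solves the homogeneous equation and lies in $L^2+e^{-\delta x_3}L^2$. The mode with $\mu=0$ is trigonometric or affine and is square-integrable for $x_3\geq0$, so it vanishes. The other modes are combinations of $e^{\pm\sqrt{\mu-\lambda}\,x_3}$ with $\sqrt{\mu-\lambda}>1$, so they vanish too.
\end{proof}

\begin{prop}\label{prop:Function}
For small $t$, the metric $\tilde g_t$ has $\E^0(\lambda)=0$ for all $\lambda\leq2\pi^2$.
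\end{prop}
\begin{proof}
Otherwise there are $t_j\to0$ and eigenfunctions $u_j$ with $\|u_j\|=1$ and eigenvalues $\lambda_j\to\lambda\in[0,2\pi^2]$. The $u_j$ are bounded in $H^1$. We show that no mass is lost at infinity or near the singular set.

Lift $u_j$ from the end to $W$, and multiply it by a fixed cut-off function that vanishes for $x_3\leq2$ and equals $1$ for $x_3\geq3$. Write the eigenvalue equation in divergence form and use Lemma \ref{lem:Decay}. The resulting function satisfies the flat equation of Lemma \ref{lem:Cylinder}, with $f_0,f_1$ supported in $\{x_3\geq2\}$ and
\[
|f_0|+|f_1|\leq Ce^{-\delta x_3}\big(|u_j|+|du_j|\big).
\]
Hence $\int_{x_3\geq a}u_j^2\leq Ce^{-2\delta a}$ for $a\geq3$, uniformly in $j$.

The Eguchi--Hanson space satisfies the scale-invariant Sobolev inequality $\|v\|_{L^4}\leq C\|dv\|_{L^2}$. Apply it to a cut-off of $u_j$ on each slice $\{z\}\times\{|w|\leq\frac1{20}\}$, use H\"older's inequality and integrate over $z\in E$. This gives $\int_{|w|\leq\epsilon}u_j^2\leq C\epsilon^2$ for $\epsilon\leq\frac1{40}$, uniformly in $j$.

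On compact subsets of the smooth part of $O$, the metrics $\tilde g_{t_j}$ converge uniformly to the flat metric. By Rellich's theorem and the two estimates above, a subsequence converges to a function $u$ with $\|u\|=1$ and $du\in L^2$, which satisfies $\triangle u=\lambda u$ on the smooth part of $O$. The singular set has codimension $4$ and hence zero capacity. So $u$ lifts to a non-zero $L^2$ eigenfunction on $\R\times T^5$. The Fourier transform shows that there is none.
\end{proof}

Theorem \ref{thm:CY} follows from Lemmas \ref{lem:Decay} and \ref{lem:Holonomy} and Propositions \ref{prop:Form} and \ref{prop:Function}.

\subsection{Dihedral ALF gravitational instantons}

\subsubsection{The core}

We recall the Gibbons--Hawking ansatz. Let $V>0$ be harmonic on a domain in $\R^3$. Let $\theta$ be a connection with $d\theta=\ast dV$ on a circle bundle whose generator $\xi$ has period $2\pi$. Then
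\[
\omega^V_i=dx_i\wedge\theta+V\ast dx_i
\]
is a hyperk\"ahler triple with metric $V|dx|^2+V^{-1}\theta^2$. It extends smoothly over each pole $p$ with singular part $\frac1{2|x-p|}$ after adding one point. If $d^Hf$ is the horizontal differential of a function $f$, measured with the Euclidean metric, then
\begin{equation}\label{eq:GH}
\|df\|^2=\int\big(|d^Hf|^2+V^2(\xi f)^2\big)\,dx\,\theta,\qquad\|f\|^2=\int Vf^2\,dx\,\theta .
\end{equation}

Set $r=|x|$ and $V_0=1-1/r$. Let $P_0$ be the corresponding circle bundle over an exterior region, with radially invariant connection. It has a free involution $\iota$ that covers $x\mapsto-x$ and satisfies $\iota^\ast\theta=-\theta$.

We use the following facts about the double cover $X$ of the Atiyah--Hitchin manifold, suitably scaled; see \cite{AH,GM} and \cite[\S3]{Foscolo:K3}. The manifold $X$ is complete and hyperk\"ahler, with Euler characteristic $2$. Its triple $\omega^X$ is preserved by the deck transformation $\sigma$. Its end can be identified with that of $P_0/\iota$ in such a way that $\sigma$ is the half-turn of the fibres and
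\begin{equation}\label{eq:AH}
|\nabla^j(\omega^X-\omega^{V_0})|=O(r^{-3})\qquad\text{for all }j\geq0 .
\end{equation}
Integrating radially from infinity, we write $\omega^X=\omega^{V_0}+da$, where $a$ is $\sigma$--invariant and $|\nabla^ja|=O(r^{-2})$.

The bound states of $X$ go back to Gibbons--Manton \cite{GM}. We need to know that there are odd ones, so we include the short argument.

\begin{lemma}\label{lem:AH}
The Laplacian on odd functions on $X$ has infinitely many distinct eigenvalues in $(0,1)$.
\end{lemma}
\begin{proof}
An odd function satisfies $\int(\xi f)^2\theta\geq\int f^2\theta$ on each fibre. By \eqref{eq:GH} and \eqref{eq:AH}, Lemma \ref{lem:Discrete} applies with $\mu=1$.

Choose a radially invariant and $\iota$--invariant function $Y\neq0$ on $P_0$ with $\xi^2Y=-Y$. For instance, symmetrise a solution supported over a small open set of directions. Let $F\neq0$ be smooth with support in $(1,2)$, and set $f_\ell=F(r/\ell)Y$. This function is odd. Since $V_0^2-V_0=-r^{-1}+r^{-2}$, \eqref{eq:GH} and \eqref{eq:AH} give
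\[
\|df_\ell\|^2-\|f_\ell\|^2\leq C\ell-c\ell^2
\]
for some $c>0$. This is negative for large $\ell$. Infinitely many of the $f_\ell$ have disjoint supports, so the claim follows from the min-max principle.
\end{proof}

\subsubsection{Adding Taub--NUT centres}

Fix unit vectors $p_1,\dots,p_{k-1}\in\R^3$ such that the points $\pm p_j$ are distinct. For large $\rho$ set $R=\rho^2$, $c_\rho=1-(k-1)/R$ and
\[
V=c_\rho-\frac1r+\sum_{j=1}^{k-1}\left(\frac1{2|x-Rp_j|}+\frac1{2|x+Rp_j|}\right).
\]
This function is positive for $r\geq4$. Let $P$ be its Gibbons--Hawking space over that region.

On the ball $\{r\leq R/2\}$ the function $h=V-V_0$ is harmonic, even and $O(r^2R^{-3})$. The radial homotopy formula gives a $1$-form $b=O(r^2R^{-3})$ with $db=\ast dh$, which changes sign under $x\mapsto-x$. Over $\{4\leq r\leq R/2\}$ we identify $P$ with $P_0$ equipped with the connection $\theta+b$. The involution $\iota$ extends to $P$, because $V$ is even and the base with the poles removed is simply connected.

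The difference $\omega^V_i-\omega^{V_0}_i=dx_i\wedge b+h\ast dx_i$ is a closed form on the ball. A second radial integration gives $\omega^V=\omega^{V_0}+da'$, where $a'$ is invariant under $\iota$ and $\sigma$. On the annulus $A=\{\rho\leq r\leq2\rho\}$, the triple $a'$ and all its derivatives are $O(\rho^{-3})$.

Form $M$ by gluing $\{r\leq2\rho\}\subset X$ to $\{r\geq\rho\}\subset P/\iota$ along $A$. Let $\psi$ be a fixed cut-off function of $r/\rho$, equal to $1$ near $r=\rho$ and to $0$ near $r=2\rho$. On $A$ set
\[
\omega=\omega^{V_0}+d\big(\psi a+(1-\psi)a'\big),
\]
and extend by $\omega^X$ and $\omega^V$. This is a closed definite triple on $M$, invariant under the extension of $\sigma$ by the half-turn of the fibres. Let $g$ be its metric.

As $\rho\to\infty$, the pointed limits of $(M,\omega)$ are $X$, the Taub--NUT space and $\R^3\times S^1$, and the convergence is smooth. So the bounds required in Section \ref{sec:Perturbation} hold uniformly in $\rho$. The error $Q-\mathrm{id}$ is supported in $A$, which has volume $O(\rho^3)$, and it is $O(\rho^{-3})$ together with all its derivatives. Hence
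\begin{equation}\label{eq:Error}
\|Q-\mathrm{id}\|_{H^{10}}=O(\rho^{-3/2}).
\end{equation}

\begin{lemma}\label{lem:SD}
For large $\rho$, every closed self-dual $L^2$ form $\zeta$ on $(M,g)$ vanishes.
\end{lemma}
\begin{proof}
The curvature term in the Weitzenb\"ock formula on $\Lambda^+$ vanishes where $g$ is hyperk\"ahler, and it is $O(\rho^{-3})$ on $A$. So $\|\nabla\zeta\|^2\leq C\rho^{-3}\int_A|\zeta|^2$.

Every function $f$ on $[\rho,\infty)$ with bounded support satisfies Hardy's inequality
\[
\int_\rho^\infty f^2\,dr\leq4\int_\rho^\infty(f')^2r^2\,dr .
\]
Apply it along the horizontal lifts of the radial rays that miss the poles. By \eqref{eq:GH} we obtain $\int_Af^2\leq C\rho^2\|df\|^2$ for all $f\in H^1(M)$. Taking $f=|\zeta|$ gives $\|\nabla\zeta\|^2\leq C\rho^{-1}\|\nabla\zeta\|^2$. So $\zeta$ is parallel, and hence zero.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:Dk}]
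By \eqref{eq:Error}, Lemma \ref{lem:SD} and Proposition \ref{prop:HK}, there is a $\sigma$--invariant hyperk\"ahler metric $\tilde g$ on $M$ with $\|\tilde g-g\|_{H^{10}}=O(\rho^{-3/2})$. It is complete. Its curvature is in $L^2$, since the curvature of $g$ is $O(r^{-3})$ at infinity.

As $\tilde g-g$ tends to zero at infinity, $\tilde g$ has cubic volume growth and asymptotic cone $\R^3/\{\pm1\}$. The Euler characteristic of $M$ is $2+(k-1)=k+1$. By the classification of gravitational instantons \cite{SZ,CC}, those with this asymptotic cone are ALF of dihedral type, and the type $D_k$ is the one with Euler characteristic $k+1$.

Since $V\to c_\rho$ at infinity, the first step in the proof of Lemma \ref{lem:AH} shows that the spectrum of $\tilde g$ on odd functions is discrete below $c_\rho$.

Choose $N$ distinct odd eigenvalues $\lambda_1,\dots,\lambda_N\in(0,1)$ of $X$. Choose $\epsilon>0$ so that the intervals $I_j=[\lambda_j-\epsilon,\lambda_j+\epsilon]$ are disjoint and contained in $(0,1)$. By essential self-adjointness there are odd functions $f_j\in C^\infty_c(X)$ with
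\[
\|(\triangle-\lambda_j)f_j\|<\epsilon\|f_j\| .
\]
As $\rho\to\infty$, the metric $\tilde g$ converges in $C^2$ to the metric of $X$ on the supports of the $f_j$, and $c_\rho\to1$. So for large $\rho$ the same inequalities hold on $(M,\tilde g)$, and each $I_j$ lies in $(0,c_\rho)$. Each $I_j$ then contains a point $\lambda$ of the odd spectrum, which is an eigenvalue.

Finally, on a gravitational instanton, $\E^0(\lambda)\neq0$ with $\lambda\neq0$ implies $\E^p(\lambda)\neq0$ for all $p$ \cite[Theorem 1.8(a)]{ACCL}.
\end{proof}

\begin{thebibliography}{99}

\bibitem{ACCL} B.~S. Acharya, L.~M. Cabrera, S. Corbo and J.~D. Lotay, \emph{Eigenforms and special holonomy}, arXiv:2608.09878.

\bibitem{Armstrong} M.~A. Armstrong, \emph{The fundamental group of the orbit space of a discontinuous group}, Proc. Cambridge Philos. Soc. \textbf{64} (1968).

\bibitem{Aronszajn} N. Aronszajn, \emph{A unique continuation theorem for solutions of elliptic partial differential equations or inequalities of second order}, J. Math. Pures Appl. \textbf{36} (1957).

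\bibitem{AH} M. Atiyah and N. Hitchin, \emph{The geometry and dynamics of magnetic monopoles}, Princeton University Press, 1988.

\bibitem{BM} O. Biquard and V. Minerbe, \emph{A Kummer construction for gravitational instantons}, Comm. Math. Phys. \textbf{308} (2011).

\bibitem{CC} G. Chen and X. Chen, \emph{Gravitational instantons with faster than quadratic curvature decay (II)}, J. Reine Angew. Math. \textbf{756} (2019).

\bibitem{CD} T.~J. Christiansen and K. Datchev, \emph{Manifolds with cylindrical ends having a finite and positive number of embedded eigenvalues}, arXiv:2007.04092.

\bibitem{Donaldson} S.~K. Donaldson, \emph{Two-forms on four-manifolds and elliptic equations}, in Inspired by S. S. Chern, World Scientific, 2006.

\bibitem{Donnelly} H. Donnelly, \emph{Exhaustion functions and the spectrum of Riemannian manifolds}, Indiana Univ. Math. J. \textbf{46} (1997).

\bibitem{ELV} D.~V. Evans, M. Levitin and D. Vassiliev, \emph{Existence theorems for trapped modes}, J. Fluid Mech. \textbf{261} (1994).

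\bibitem{Foscolo:K3} L. Foscolo, \emph{ALF gravitational instantons and collapsing Ricci-flat metrics on the K3 surface}, J. Differential Geom. \textbf{112} (2019).

\bibitem{Foscolo:Spin7} L. Foscolo, \emph{Complete non-compact Spin(7)--manifolds from self-dual Einstein 4-orbifolds}, Geom. Topol. \textbf{25} (2021).

\bibitem{FHN} L. Foscolo, M. Haskins and J. Nordstr\"om, \emph{Complete noncompact $\gtwo$--manifolds with ALC asymptotics}, arXiv:2604.14704.

\bibitem{GM} G.~W. Gibbons and N.~S. Manton, \emph{Classical and quantum dynamics of BPS monopoles}, Nuclear Phys. B \textbf{274} (1986).

\bibitem{Hitchin} N. Hitchin, \emph{$L^2$-cohomology of hyperk\"ahler quotients}, Comm. Math. Phys. \textbf{211} (2000).

\bibitem{IS} K. Ito and E. Skibsted, \emph{Absence of embedded eigenvalues for Riemannian Laplacians}, arXiv:1109.1928.

\bibitem{Joyce} D.~D. Joyce, \emph{Compact manifolds with special holonomy}, Oxford University Press, 2000.

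\bibitem{Kato} T. Kato, \emph{Growth properties of solutions of the reduced wave equation with a variable coefficient}, Comm. Pure Appl. Math. \textbf{12} (1959).

\bibitem{Kumura} H. Kumura, \emph{The radial curvature of an end that makes eigenvalues vanish in the essential spectrum II}, arXiv:0905.1451.

\bibitem{SS} B.~J. Schroers and M.~A. Singer, \emph{Gravitational instantons as superpositions of Atiyah--Hitchin and Taub--NUT geometries}, Q. J. Math. \textbf{72} (2021).

\bibitem{Sen} A. Sen, \emph{A note on enhanced gauge symmetries in M- and string theory}, J. High Energy Phys. (1997), no.~9.

\bibitem{Strichartz} R.~S. Strichartz, \emph{Analysis of the Laplacian on the complete Riemannian manifold}, J. Funct. Anal. \textbf{52} (1983).

\bibitem{SZ} S. Sun and R. Zhang, \emph{Collapsing geometry of hyperk\"ahler 4-manifolds and applications}, Acta Math. \textbf{232} (2024).

\end{thebibliography}

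\end{document}
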